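\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PPAD}{\ensuremath{\mathsf{PPAD}}}
\newcommand{\FIXP}{\ensuremath{\mathsf{FIXP}}}
\newcommand{\FIXPA}{\ensuremath{\mathsf{FIXP}_a}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ch}{\mathtt{Ch}}
\newcommand{\size}{\mathtt{size}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{The complexity of (quasi-)perfect equilibrium for $n$-player\\
extensive form games: a short and elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Etessami's classification of equilibrium
refinements for $n$-player extensive form games of perfect recall,
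$n\ge 3$. The classification says that approximating a perfect,
quasi-perfect, sequential, normal-form perfect or subgame-perfect
equilibrium to a given precision is \FIXPA-complete, and that computing a
$\delta$-almost $\epsilon$-(quasi-)perfect or $\delta$-almost
subgame-perfect equilibrium is \PPAD-complete.

Two changes account for most of the simplification. First, we represent a
local strategy by weights whose maximum, rather than whose sum, is $1$. This
gives a one-line fixed point map that serves for all of these problems and
needs no sorting network. Second, we pass to the limit $\epsilon\to0$ without
quantifier elimination. A grid argument reduces this step to a known bound on
the size of a bounded real algebraic set, and we prove that bound using only
calculus and a characteristic polynomial.
\end{abstract}

\section{Introduction}

An \emph{extensive form game} describes a strategic interaction by a finite
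tree of moves, in which a player may be unable to tell some positions apart.
It has \emph{perfect recall} if no player forgets what they knew or did. We
abbreviate ``extensive form game of perfect recall'' to EFGPR.

A Nash equilibrium (NE) of such a game may prescribe unreasonable moves at
positions that are never reached, and several refinements have been designed
to exclude this. They include subgame-perfect equilibrium (SGPE), sequential
equilibrium (SE) \cite{KW82}, extensive-form and normal-form perfect
equilibrium (PE and NF-PE) \cite{Selten75}, and quasi-perfect equilibrium
(QPE) \cite{vD84}. The two strongest, PE and QPE, are incomparable. Each is a
limit, as $\epsilon\to0$, of profiles in which every action has positive
probability and every mistake has probability at most $\epsilon$.

Etessami \cite{E21} proved that approximating any of these refinements is no
harder than approximating a Nash equilibrium of a $3$-player normal form
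game. This paper gives a simpler proof of that theorem, and of its companion
for ``almost'' equilibria.

\head{Related work.}
For two players, exact NEs and QPEs can be found by pivoting in the sequence
form \cite{KMS96,MS10}. For normal form games with three or more players,
computing a $\delta$-almost NE is \PPAD-complete \cite{DGP09,CDT09}, while
computing a point near an exact NE is complete for the class \FIXPA\ of
Etessami and Yannakakis \cite{EY10}. Nash and subgame-perfect equilibria of
$n$-player extensive form games were treated in \cite{DFP06}.

The closest work is \cite{E21} together with its normal form predecessor, by
Etessami, Hansen, Miltersen and S{\o}rensen \cite{EHMS14}. Both proceed in
three steps. They construct a circuit whose fixed points are
$\epsilon$-perfect equilibria, using sorting networks to project onto a
truncated simplex. They then express Anderson's ``almost implies near''
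principle \cite{And86} by a formula with several alternating blocks of real
quantifiers, and apply quantifier elimination \cite{BPR06} to show that a
doubly exponentially small $\epsilon$ suffices. Finally, they generate such an
$\epsilon$ by repeated squaring. In \cite{E21} the second step is carried out
once for PE and SE, and once more for QPE.

Hansen and Lund extended this scheme to proper and quasi-proper equilibria
\cite{HL18,HL21}. Filos-Ratsikas, Hansen, H{\o}gh and Hollender \cite{FHHH21}
simplified the construction of circuits in the first step by means of a
general gadget for convex programs. Zhang et al.\ \cite{ZAFBS26} recently
used that framework for normal-form proper equilibria of EFGPRs. The results
of \cite{HL21,ZAFBS26} concern refinements of QPE and do not cover PE.
Quantifier elimination also supplies the corresponding bounds for strong
approximation of Borsuk--Ulam problems \cite{BHH21}. We know of no earlier
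proof of the theorem of \cite{E21} that avoids it.

\head{Our results.}
We reprove the following statements of \cite{E21}. The number $n$ of players
is part of the input, $\delta$ and $\epsilon$ are positive rationals in
binary, and hardness holds for each fixed $n\ge3$.
\begin{enumerate}
\item Computing an $\epsilon$-PE or an $\epsilon$-QPE of an EFGPR is in
\FIXP\ (Theorem~\ref{thm:fixp}).
\item Approximating a PE, QPE, NF-PE, SGPE, NE, or an SE together with its
beliefs, within $\ell_\infty$-distance $\delta$, is \FIXPA-complete
(Theorem~\ref{thm:main}, the main theorem).
\item Computing a $\delta$-almost-$\epsilon$-PE, a
$\delta$-almost-$\epsilon$-QPE, or a $\delta$-almost-SGPE is \PPAD-complete
(Theorem~\ref{thm:ppad}).
\end{enumerate}
No lemma of \cite{E21} or \cite{EHMS14} is assumed, and neither is any result
of real algebraic geometry.

\head{Outline of proof ideas.}
We keep the three-step plan of \cite{EHMS14,E21} and replace its first two
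steps.

The fixed point map of \cite{EY10,EHMS14} adds payoffs to probabilities,
subtracts a threshold, and truncates. Sorting is needed to find the threshold
that makes the resulting numbers sum to $1$. We ask instead that their
\emph{maximum} be $1$, so that the threshold is itself just a maximum. One
short argument (Lemma~\ref{lem:map}) then handles exact and almost fixed
points, for both PE and QPE.

For the limit, we cut the domain into cells of side at most $\delta$. If a
cell contains no limit of fixed points, then by compactness $1/\epsilon$ is
bounded over the fixed points in that cell. These fixed points form a real
algebraic set with a short description, and a bounded set of this kind has at
most doubly exponential radius. So for doubly exponentially small $\epsilon$
the cell contains no fixed point (Lemma~\ref{lem:limit}). The set of
equilibria never has to be described by a formula. The argument does not
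mention games, and it is needed only once.

The remaining ingredients are not ours. The radius bound is the ``ball
theorem'' of Grigor'ev and Vorobjov \cite{GV88}; our proof of it is a
pared-down form of the deformation and multiplication-matrix method of
\cite{BPR06,BR10}. Schaefer and \v{S}tefankovi\v{c} \cite{SS17} applied bounds
of this kind to decision problems about fixed points. Repeated squaring is
from \cite{EHMS14}. Carrying beliefs as extra coordinates, and computing the
values for QPE by backward induction, are from \cite{E21}; we do the induction
with sequence form weights \cite{vS96}. Proposition~\ref{prop:oneshot} is a
quantitative form of the one-shot deviation principle \cite{Selten75,HJS96}.

\section{Definitions and Background}

\noindent\textbf{Extensive form games.}
An EFGPR $\calG$ is a finite rooted tree in which each internal node belongs
to chance or to one of the players $1,\dots,n$. Chance edges carry positive
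rational probabilities. Each leaf $z$ pays player $i$ an integer
$r_i(z)\in[1,M]$. Each player's nodes are partitioned into \emph{information
sets}, and the edges out of each node of an information set $h$ are labeled
bijectively by a set $A_h$ of \emph{actions}. We take the sets $A_h$ to be
disjoint, and put $A=\bigcup_hA_h$ and $m=|A|$. The child of $u$ along action
$a$ is $ua$.

\emph{Perfect recall} means that, for every information set $h$ of every
player $i$, the sequence of $i$'s actions on the path from the root is the
same for all nodes of $h$. In particular, no path meets $h$ twice. A node $u$
is the root of a \emph{subgame} if every information set that meets the
subtree at $u$ is contained in that subtree. We write $|\calG|$ for the
encoding size of $\calG$ and $\size(\cdot)$ for that of other objects.
Distances are in $\ell_\infty$.

\head{Strategies and beliefs.}
A (behavior) \emph{profile} $b\in[0,1]^A$ gives a probability distribution on
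each $A_h$, and its part $b_i$ at the information sets of $i$ is a
\emph{strategy} of $i$. It is \emph{fully mixed} if all $b_a>0$. We write
$(b\mid c)$ for $b$ with $b_i$ replaced by a strategy $c$ of $i$. For
$a\in A_h$, we write $(b\mid a)$ for $b$ changed at $h$ only, so as to play $a$
surely. Let $U_i^u(b)$ be the expected payoff of $i$ when play starts at node
$u$, and let $U_i(b)$ be this payoff at the root.

Let $\Prob_b(u)$ be the product of the edge probabilities on the path to $u$,
and $\Prob_b(h)=\sum_{u\in h}\Prob_b(u)$. A \emph{belief system} $\mu$ gives a
distribution on each information set, and a pair $(b,\mu)$ is an
\emph{assessment}. A fully mixed $b$ generates the beliefs
$\mu^b(u)=\Prob_b(u)/\Prob_b(h)$ for $u\in h$. Let $\Prob_b^{-i}(u)$ be the
product $\Prob_b(u)$ with the edges of player $i$ omitted. If $h$ belongs to
$i$, then by perfect recall the omitted factor is the same for all $u\in h$.
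Hence
\begin{equation}\label{eq:belief}
\mu^b(u)=\frac{\Prob^{-i}_b(u)}{D_h(b)},\qquad\text{where }
D_h(b)=\sum_{w\in h}\Prob_b^{-i}(w).
\end{equation}
For the same reason, $\mu^b$ is the conditional distribution on $h$ under
every profile $(b\mid c)$ that reaches $h$ with positive probability.

For fully mixed $b$, an information set $h$ of $i$, an action $a\in A_h$ and a
strategy $c$ of $i$, define
\[
Q_a(b,c)=\sum_{u\in h}\mu^b(u)\,U_i^{ua}(b\mid c),\qquad
Q_a(b)=Q_a(b,b_i),\qquad K_a(b)=\max_c Q_a(b,c).
\]
These are the conditional payoffs from playing $a$ at $h$ and then continuing
according to $c$, according to $b_i$, and optimally. For $a,a'\in A_h$ we have
\begin{equation}\label{eq:cond}
U_i(b\mid a)-U_i(b\mid a')=\Prob_b(h)\,\bigl(Q_a(b)-Q_{a'}(b)\bigr).
\end{equation}

\head{Equilibrium.}
A profile $b$ is a \emph{$\delta$-almost-NE} if
$U_i(b\mid c)\le U_i(b)+\delta$ for all $i$ and all strategies $c$ of $i$. It
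is a \emph{$\delta$-almost-SGPE} if the same holds for $U_i^u$ at the root $u$
of every subgame. Taking $\delta=0$ defines NE and SGPE.

Given values $v_a(b)$ for the actions, call $b$
\emph{$(\delta,\epsilon)$-optimal for $v$} if it is fully mixed and, for all
$h$ and all $a,a'\in A_h$,
\[
b_a>\epsilon\quad\Longrightarrow\quad v_a(b)\ge v_{a'}(b)-\delta .
\]
Following \cite{Myerson78,vD84,E21}, a \emph{$\delta$-almost-$\epsilon$-PE} is
a profile that is $(\delta,\epsilon)$-optimal for the values $U_i(b\mid a)$,
where $i$ is the owner of $a$. A \emph{$\delta$-almost-$\epsilon$-QPE} is a
profile that is $(\delta,\epsilon)$-optimal for $K$. Taking $\delta=0$ defines
\emph{$\epsilon$-PE} and \emph{$\epsilon$-QPE}. By \eqref{eq:cond}, a profile
that is $(\delta,\epsilon)$-optimal for $Q$ is a
$\delta$-almost-$\epsilon$-PE, and the converse holds when $\delta=0$.

A \emph{PE} (respectively, \emph{QPE}) is a limit of $\epsilon_j$-PEs
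($\epsilon_j$-QPEs) with $\epsilon_j\to0$. An \emph{NF-PE} is a profile whose
induced mixed profile is a perfect equilibrium of the normal form of $\calG$.
An assessment $(b,\mu)$ is an \emph{SE} if it is a limit of assessments
$(b^j,\mu^{b^j})$ with $b^j$ fully mixed, and
$\sum_{u\in h}\mu(u)\bigl(U_i^u(b\mid c)-U_i^u(b)\bigr)\le0$ for every player
$i$, information set $h$ of $i$, and strategy $c$ of $i$. We use two classical
facts: each of these notions refines NE \cite{Selten75,KW82,vD84}, and every
QPE is an NF-PE \cite{vD84}. The other relations that we need come from the
next proposition.

\begin{proposition}\label{prop:oneshot}
Let $b$ be $(\delta,\epsilon)$-optimal for $Q$, and let
$\eta=m(\delta+\epsilon M)$. Then $b$ is an $\eta$-almost-SGPE, and
$\sum_{u\in h}\mu^b(u)\bigl(U_i^u(b\mid c)-U_i^u(b)\bigr)\le\eta$ for every
player $i$, information set $h$ of $i$, and strategy $c$ of $i$.
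\end{proposition}

\begin{proof}
Fix $i$ and $c$, and let $X$ be either $h$ or the singleton containing the
root of a subgame. An information set of $i$ with a node at or below $X$ lies
entirely at or below $X$, by perfect recall or by the definition of a subgame.
Switch these information sets from $b_i$ to $c$ one at a time, in increasing
order of the number of earlier moves by $i$. The probabilities of the nodes of
$X$ are unaffected, so the quantity to be bounded is the total gain in $i$'s
expected payoff, conditioned on passing through $X$.

When the turn of an information set $g$ comes, play from $g$ onward still
follows $b$. If $g$ is reached with positive probability, the conditional
distribution on $g$ is $\mu^b$. So this switch gains at most
\[
\max_{a\in A_g}Q_a(b)-\sum_{a\in A_g}b_aQ_a(b)\ \le\ \delta+|A_g|\,\epsilon M,
\]
since an action with $b_a>\epsilon$ loses at most $\delta$ and any other
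action loses at most $M$. Summing over $g$ gives at most $\eta$.
\end{proof}

\begin{corollary}\label{cor:se}
If $b^j$ is an $\epsilon_j$-PE, $\epsilon_j\to0$, and
$(b^j,\mu^{b^j})\to(b,\mu)$, then $b$ is a PE and an SGPE, and $(b,\mu)$ is an
SE.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:oneshot} to $b^j$ with $\delta=0$. Its
inequalities are polynomial in the assessment, so they pass to the limit.
\end{proof}

\head{Normal form games.}
A normal form game is encoded, in polynomial time, as the EFGPR in which the
players move in turn and each has a single information set. Profiles of this
EFGPR are the mixed profiles of the original game, payoffs agree, and
$Q_a(b)=K_a(b)=U_i(b\mid a)$.

\subsection*{The complexity classes \FIXP, \FIXPA, and \PPAD}

A \emph{circuit} has rational constants and binary gates from
$\{+,-,*,/,\max\}$. A \emph{formula} is a circuit in which no subcircuit is
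reused. Consider circuits that map a given rational polytope into itself
without dividing by zero; our polytope will always be a unit cube. A
real-valued search problem is in \FIXP\ if such a circuit can be constructed
in polynomial time so that designated coordinates of any of its fixed points
give a solution (a rational affine change of each coordinate is allowed). A
discrete search problem is in \FIXPA\ if it reduces in polynomial time to
finding, for such a circuit and a rational $\delta>0$, a rational point within
$\delta$ of some fixed point \cite{EY10}. We use \PPAD\ only through the
following published results.

\begin{proposition}\label{prop:known}\mbox{}
\begin{enumerate}
\item \textup{\cite{EY10}} Given a $3$-player normal form game and $\delta>0$,
finding a profile within $\delta$ of an NE is \FIXPA-hard.
\item \textup{\cite{DGP09,CDT09}} Given a $3$-player normal form game and
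$\delta>0$, finding a $\delta$-almost-NE is \PPAD-hard.
\item \textup{\cite[Proposition 2.2]{EY10}} Suppose each instance $I$
specifies a self-map $F_I$ of a unit cube that has Lipschitz constant
$2^{\mathrm{poly}(|I|)}$ and can be evaluated exactly at rational points in
polynomial time. Then finding, given $I$ and a rational $\gamma>0$, a rational
$y$ in the cube with $\|F_I(y)-y\|_\infty<\gamma$ is in \PPAD.
\end{enumerate}
\end{proposition}

\section{One map places $\epsilon$-PE and $\epsilon$-QPE in \FIXP}
\label{sec:map}

Throughout, $v$ is either $Q$ (for PE) or $K$ (for QPE).

\begin{theorem}\label{thm:fixp}
Given $\calG$ and $v$, one can construct in polynomial time a circuit
$G_v(\epsilon,x)$ such that, for every $\epsilon\in(0,1]$, the map
$G_v(\epsilon,\cdot)$ sends a unit cube into itself without dividing by zero,
and each of its fixed points has the form $(y,b,\mu^b)$ with $b$
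$(0,\epsilon)$-optimal for $v$. In particular, computing an $\epsilon$-PE or
an $\epsilon$-QPE is in \FIXP, even if $\epsilon$ is given by a circuit.
\end{theorem}

We first check that the values have small formulas.

\begin{lemma}\label{lem:values}
For $a\in A_h$, one can construct in polynomial time a formula that equals
$v_a(b)$ for all fully mixed $b$, and whose only divisor is $D_h(b)$.
\end{lemma}

\begin{proof}
Let $i$ own $h$, and put $W_a(c)=D_h(b)\,Q_a(b,c)$. By \eqref{eq:belief},
$W_a(c)$ is a sum over the leaves $z$ whose path uses $a$. The term for $z$ is
$r_i(z)\Prob_b^{-i}(z)$ times the $c$-probabilities of $i$'s actions after $a$
on that path. Taking $c=b_i$ gives the formula for $Q_a$.

For $K_a$, let $R_a$ be the sum of $r_i(z)\Prob_b^{-i}(z)$ over the leaves $z$
on whose path $a$ is the last action of $i$. Let $\Ch(a)$ consist of the
information sets of $i$ at which $i$'s most recent action is $a$; this is well
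defined by perfect recall. Grouping the leaves by $i$'s next action gives the
first equation below, and we define $V_a$ by the second:
\[
W_a(c)=R_a+\sum_{g\in\Ch(a)}\ \sum_{a'\in A_g}c_{a'}W_{a'}(c),
\qquad
V_a=R_a+\sum_{g\in\Ch(a)}\ \max_{a'\in A_g}V_{a'} .
\]
By backward induction, $W_a(c)\le V_a$ for all $c$, with equality when $c$
chooses an action maximizing $V$ at every information set of $i$. Thus
$K_a(b)=V_a/D_h(b)$. Each $g$ lies in at most one set $\Ch(a)$, so the
unfolded recursion for $V_a$ contains each $R_{a'}$ at most once.
\end{proof}

For $\epsilon\in(0,1]$, turn a vector of weights $y\in[0,1]^A$ into the fully
mixed profile $b=\beta^\epsilon(y)$ given by
\[
b_a=\frac{y_a+\epsilon}{\sum_{a'\in A_h}(y_{a'}+\epsilon)}\qquad(a\in A_h).
\]
With this $b$, our map is
\begin{equation}\label{eq:map}
F^\epsilon_v(y)_a=\max\bigl(0,\ y_a+v_a(b)-t_h\bigr),
\qquad\text{where } t_h=\max_{a'\in A_h}\bigl(y_{a'}+v_{a'}(b)\bigr)-1 .
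\end{equation}
The largest coordinate of $F_v^\epsilon(y)$ in each $A_h$ is exactly $1$, so
$F_v^\epsilon$ maps $[0,1]^A$ into itself.

\begin{lemma}\label{lem:map}
If $0\le\gamma\le\epsilon$ and $\|F^\epsilon_v(y)-y\|_\infty\le\gamma$, then
$b=\beta^\epsilon(y)$ is $(2\gamma,\epsilon+\gamma)$-optimal for $v$.
\end{lemma}

\begin{proof}
Fix $h$ and write $F=F^\epsilon_v(y)$. Some weight in $A_h$ is at least
$1-\gamma$, so the denominator defining $b_a$ is at least $1$, and
$b_a\le y_a+\epsilon$. Suppose $b_a>\epsilon+\gamma$. Then $y_a>\gamma$, so
$F_a>0$, and hence $v_a(b)-t_h=F_a-y_a\ge-\gamma$. Every $a'\in A_h$ satisfies
$v_{a'}(b)-t_h\le F_{a'}-y_{a'}\le\gamma$. Therefore
$v_a(b)\ge v_{a'}(b)-2\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixp}]
Write $x=(y,x',x'')$, where $x'$ has a coordinate for each action and $x''$
has one for each node of a player. Set
$G_v(\epsilon,x)=\bigl(F_v^\epsilon(y),\,\beta^\epsilon(y),\,
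\mu^{\beta^\epsilon(y)}\bigr)$.
Lemma~\ref{lem:values} and \eqref{eq:belief} give the circuit, and all
divisors are positive because $\beta^\epsilon(y)$ is fully mixed. Apply
Lemma~\ref{lem:map} with $\gamma=0$.
\end{proof}

\section{Approximation of PE, QPE, and SE is \FIXPA-complete}
\label{sec:limit}

\begin{theorem}\label{thm:main}
Given an EFGPR $\calG$ and a rational $\delta>0$, each of the following
problems is \FIXPA-complete.
\begin{enumerate}
\item Compute a profile at distance less than $\delta$ from a PE (or an SGPE,
or an NE).
\item Compute a profile at distance less than $\delta$ from a QPE (or an
NF-PE).
\item Compute an assessment at distance less than $\delta$ from an SE.
\end{enumerate}
\end{theorem}

The proof needs two lemmas, neither of which involves games. The first is a
special case of the ball theorem \cite{GV88}, \cite[Theorem 1]{BR10}, up to
the form of the bound. We prove it to show that no heavy machinery is hidden
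in it. For a polynomial $f$, let $\|f\|_1$ be the sum of the absolute values
of its coefficients; note that $\|fg\|_1\le\|f\|_1\|g\|_1$.

\begin{lemma}\label{lem:ball}
Let $f\in\mathbb{Z}[x_1,\dots,x_k]$ be nonnegative on $\mathbb{R}^k$, with
degree at most $4$ and $\|f\|_1\le L$, where $L\ge1$. If the real zero set $Z$
of $f$ is bounded, then $x_1\le(6L)^{2k5^k}$ on $Z$.
\end{lemma}

\begin{proof}
Assume $Z\neq\emptyset$, and let $\lambda$ be the maximum of $x_1$ on $Z$. Fix
a closed ball with $Z$ in its interior. For each positive integer $N$, let
$x(N)$ be a point of the ball maximizing
\[
x_1-Nf(x)-\frac1{6N}\sum_{j=1}^k x_j^6 .
\]
Comparison with a point of $Z$ where $x_1=\lambda$ gives
$x_1(N)-Nf(x(N))\ge\lambda-O(1/N)$. So $f(x(N))\to0$, and every accumulation
point of $x(N)$ lies in $Z$ and has first coordinate $\lambda$. Hence
$x_1(N)\to\lambda$, and for large $N$ the point $x(N)$ is interior to the
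ball. The gradient then vanishes at $x(N)$, which says that
\begin{equation}\label{eq:rule}
x_j^5=N\cdot\mathbf{1}_{j=1}-N^2\,\partial_jf(x)\qquad(j=1,\dots,k).
\end{equation}
As integer polynomials in $N$ and $x$, the right-hand sides have norm at most
$5L$ and degree at most $3$ in $x$.

Call a monomial in $x$ \emph{reduced} if all its exponents are at most $4$.
There are $5^k$ of these. For a reduced $w$, rewrite $x_1w$ in rounds: in each
round, apply \eqref{eq:rule} once to every term that is not reduced. The
initial degree in $x$ is at most $4k+1$. A round lowers the degree of each
rewritten term by at least $2$, and multiplies the total norm by at most $5L$.
So after $2k$ rounds we have an equation, valid at all solutions of
\eqref{eq:rule},
\[
x_1w=\sum_{w'\text{ reduced}}E_{w,w'}(N)\,w',
\qquad E_{w,w'}\in\mathbb{Z}[N],\qquad
\sum_{w'}\|E_{w,w'}\|_1\le(5L)^{2k}.
\]
The vector of reduced monomials evaluated at $x(N)$ is nonzero, since it has
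the entry $1$. Thus $x_1(N)$ is an eigenvalue of the matrix $E(N)$ for large
$N$. The polynomial $\chi(N,T)=\det(TI-E(N))\in\mathbb{Z}[N,T]$ is monic in
$T$, hence nonzero. Its norm is at most the product of the row norms, so
$\|\chi\|_1\le(1+(5L)^{2k})^{5^k}\le(6L)^{2k5^k}$.

Let $N^d$ be the highest power of $N$ in $\chi$, and let $p(T)\ne0$ be its
coefficient. Dividing $\chi(N,x_1(N))=0$ by $N^d$ and letting $N\to\infty$
gives $p(\lambda)=0$. A root of a nonzero integer polynomial $p$ has absolute
value at most $\|p\|_1$, and $\|p\|_1\le\|\chi\|_1$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $C(\epsilon,x)$ be a circuit that, for every $\epsilon\in(0,1]$, maps
$[0,1]^k$ into itself without dividing by zero. Let $\Lambda$ be the set of
limits of sequences $x^j=C(\epsilon_j,x^j)$ in $[0,1]^k$ with
$\epsilon_j\to0$. Given $C$ and a rational $\delta>0$, one can construct in
polynomial time a circuit for a number $\epsilon^*\in(0,1]$ such that every
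fixed point of $C(\epsilon^*,\cdot)$ is within $\delta$ of a point of
$\Lambda$.
\end{lemma}

\begin{proof}
Cut $[0,1]^k$ into closed cubical cells of side $1/\lceil1/\delta\rceil$. It
suffices to choose $\epsilon^*$ so that no cell disjoint from $\Lambda$
contains a fixed point of $C(\epsilon^*,\cdot)$.

For a cell $X$, consider the conditions
\[
t\ge1,\qquad t\epsilon=1,\qquad x\in X,\qquad C(\epsilon,x)=x .
\]
Introduce an unknown for each gate of $C$. Express $g=g'/g''$ by $gg''=g'$,
express $g=\max(g',g'')$ by $g\ge g'$, $g\ge g''$, $(g-g')(g-g'')=0$, and
express the other gates directly. Replace each inequality $p\ge0$ by $p=w^2$
with a new unknown $w$. All equations now have degree at most $2$. Clear
denominators, and let $f_X$ be the sum of the squares of the differences of
their two sides. The number of unknowns and $\log_2\|f_X\|_1$ are both at most
an integer $s$ that is a fixed polynomial in $\size(C)+\size(\delta)$ and does
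not depend on $X$. Put $\epsilon^*=2^{-2^{6s}}$, which is obtained from $1/2$
by $6s$ squarings.

Suppose $X\cap\Lambda=\emptyset$. Since $X$ is compact, there is an
$\epsilon_0>0$ such that $C(\epsilon,\cdot)$ has no fixed point in $X$ for
$\epsilon<\epsilon_0$. Every gate is a continuous function on the compact set
$[\epsilon_0,1]\times X$, so the zero set of $f_X$ is bounded. By
Lemma~\ref{lem:ball}, all its points satisfy
$t\le(6\cdot2^s)^{2s5^s}<2^{2^{6s}}=1/\epsilon^*$. Hence $X$ contains no fixed
point of $C(\epsilon^*,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:limit} to the circuit $G_v$ of Theorem~\ref{thm:fixp},
with precision $\delta/4$, and let $(\bar y,\bar b,\bar\mu)\in\Lambda$. If
$v=Q$, then by Corollary~\ref{cor:se} the profile $\bar b$ is a PE and an SGPE
(so an NE), and $(\bar b,\bar\mu)$ is an SE. If $v=K$, then $\bar b$ is a QPE
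by definition, and so an NF-PE.

The reduction asks for a rational point within $\delta/4$ of a fixed point of
$G_v(\epsilon^*,\cdot)$. Its last two blocks are within $\delta/4$ of an
assessment, so linear programming finds a rational assessment within
$\delta/4$ of them. That assessment is within $3\delta/4$ of
$(\bar b,\bar\mu)$ for some point of $\Lambda$. Thus all the problems are in
\FIXPA.

Every notion in the theorem refines NE, so hardness follows from
Proposition~\ref{prop:known}(1) and the encoding of normal form games. For
$n>3$, add players who have only one action.
\end{proof}

\section{The ``almost'' equilibrium problems are \PPAD-complete}
\label{sec:ppad}

\begin{theorem}\label{thm:ppad}
Given an EFGPR $\calG$ and rationals $\delta,\epsilon>0$, it is
\PPAD-complete to compute:
\begin{enumerate}
\item a $\delta$-almost-$\epsilon$-PE, or a $\delta$-almost-$\epsilon$-QPE;
\item a $\delta$-almost-SGPE, or a $\delta$-almost-NE.
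\end{enumerate}
\end{theorem}

Lemma~\ref{lem:map} already covers almost fixed points. It remains to check
the hypotheses of Proposition~\ref{prop:known}(3).

\begin{lemma}\label{lem:lip}
For rational $\epsilon\in(0,1]$, the map $F_v^\epsilon$ can be evaluated
exactly at rational points in polynomial time, and it has Lipschitz constant
$2^{\mathrm{poly}(|\calG|+\size(\epsilon))}$ on $[0,1]^A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:values} and \eqref{eq:map}, each coordinate of
$F_v^\epsilon$ is a formula in $y$ with a polynomial number $\ell$ of leaves.
The height $\max(|p|,|q|)$ of a fraction $p/q$ computed by a gate is at most
twice the product of the heights of its inputs. So all intermediate values in
the formula have polynomial bit size, which proves the first claim.

The divisors are the sums $\sum_{a\in A_h}(y_a+\epsilon)\ge\epsilon$ and the
quantities $D_h(\beta^\epsilon(y))\ge\rho^{|\calG|}$, where $\rho$ is the
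minimum of $\epsilon/(2m)$ and the chance probabilities. Choose $\Gamma\ge2$,
of polynomial bit size, that bounds the absolute values of all constants and
the reciprocals of all divisors. For a function $\varphi$ on the cube, put
$\nu(\varphi)=\max(2,\ \sup|\varphi|+\Lip\varphi)$, where $\Lip\varphi$ is its
Lipschitz constant. Then $\nu\le\Gamma$ at the leaves. Combining $\varphi$ and
$\psi$ by $+$, $-$, $*$ or $\max$ gives a function with
$\nu\le\nu(\varphi)\nu(\psi)$, and $\nu(1/\psi)\le\Gamma^2\nu(\psi)$ for a
divisor $\psi$. By induction, the whole formula has $\nu\le\Gamma^{3\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ppad}]
Let $\gamma=\min(\delta,\epsilon,1)/2$. By Lemma~\ref{lem:lip} and
Proposition~\ref{prop:known}(3), finding a rational $y$ with
$\|F_v^\gamma(y)-y\|_\infty<\gamma$ is in \PPAD. By Lemma~\ref{lem:map}, the
rational profile $\beta^\gamma(y)$ is $(2\gamma,2\gamma)$-optimal, hence
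$(\delta,\epsilon)$-optimal, for $v$. The choices $v=Q$ and $v=K$ give
membership for part~1. For part~2, do the same with $v=Q$ and with both
parameters equal to $\delta'=\delta/(2mM)$, and apply
Proposition~\ref{prop:oneshot}.

In the encoding of a normal form game, the three kinds of values coincide. So
a $\delta'$-almost-$\delta'$-PE or $\delta'$-almost-$\delta'$-QPE is a
$\delta$-almost-NE, by Proposition~\ref{prop:oneshot}, and so is any
$\delta$-almost-SGPE. Hardness follows from Proposition~\ref{prop:known}(2).
\end{proof}

The remaining consequences drawn in \cite{E21} follow at once. Our hard
instances encode normal form games, so computing a
$\delta$-almost-$\epsilon$-PE of a normal form game is \PPAD-complete. The
beliefs $\mu^b$ of a fully mixed $b$ are computable in polynomial time, so the
same is true of the ``almost'' SE of \cite{E21}, which is a
$\delta$-almost-$\epsilon$-PE of an EFGPR together with the beliefs it
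generates. Finally, by \eqref{eq:cond} and Proposition~\ref{prop:oneshot},
any $\delta$-almost-$\epsilon$-PE that reaches every information set with
probability at least $\rho>0$ is an $m(\delta/\rho+\epsilon M)$-almost-SGPE.

\section{Conclusions}

All the upper bounds above come from the single map \eqref{eq:map}. Its exact
fixed points give membership in \FIXP, their limits give membership in \FIXPA,
and its almost fixed points give membership in \PPAD.

Lemma~\ref{lem:limit} applies to any circuit with a parameter. For another
solution concept defined as a limit, membership in \FIXPA\ therefore follows
once a circuit for the perturbed problem is available, with no further
first-order analysis. The lemma locates a limit only approximately, so it does
not settle the question, raised in \cite{EHMS14,E21}, of whether computing an
exact PE is in \FIXP.

\end{document}
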